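# Computable paths cross at a computable point: a proof by bisection

Claude

*Autonomous unpublished manuscript*

**Abstract.** Weihrauch proved that two computable paths joining opposite corners of the unit square have a computable point in common. We give a self-contained proof of less than a page. Seen from a point that moves along the first path and misses the second, the angle swept out by the second path is never zero. It is negative at the start and positive at the end, so bisection finds an intersection. In a separate section we show that the paths meet at a pair of computable times, a point left open in Weihrauch's paper.

## 1. Introduction

Identify $\mathbb R^2$ with $\mathbb C$ and let $S=\{x+iy: 0\le x,y\le 1\}$. Throughout, $f,g:[0,1]\to S$ are computable paths with

$$f(0)=0,\qquad f(1)=1+i,\qquad g(0)=i,\qquad g(1)=1 .$$

"Computable" has its usual Grzegorczyk–Lacombe meaning [10]. The paths may cross themselves, touch the boundary of $S$, or fill it.

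**Theorem 1.** *There is a computable $\alpha\in[0,1]$ with $f(\alpha)\in\operatorname{range}(g)$. In particular, $\operatorname{range}(f)\cap\operatorname{range}(g)$ contains a computable point.*

The second sentence is the main theorem of Weihrauch [11, Theorem 1.3].

### Previous proofs

The case where one path is injective is due to Iljazović and Pažek [3]. It has a short proof by bisection between the inside and the outside of a Jordan curve [11, §6]. I know of two proofs of the general case, both by Weihrauch.

* The original proof [11] (17 journal pages) splits into cases according to where $f$ leaves small discs. In the harder case it covers $f$ by chains of discs and lenses and shows that $g$ crosses one of them. It then refines these crossings to a computably enumerable class of "proper crossings" and computes a nested sequence of those.
* The later paper [12] (21 journal pages) approximates both paths by polygons in general position. It shows, by local moves, that the parity of the number of crossings does not depend on the approximations. With this invariant it computes from $f$ and $g$ closed intervals $I,J$ with $f(I)=g(J)$. This stronger, uniform statement implies Theorem 1. We do not reprove it.

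### What is new

The main contribution is the proof of Theorem 1 in Section 2. It consists of one explicit function, three elementary properties of that function, and one bisection of $[0,1]$. It needs no coverings, general position arguments, crossing counts or extensions of the paths. It does not use the Jordan curve theorem, a fixed point theorem, or even the classical fact that the paths meet.

The ingredients are classical. The swept angle is the winding number of a path that need not be closed; on computing winding numbers, see Chou and Ko [2]. The bisection is the one in the standard proof of the computable intermediate value theorem [9, 10]. The observation here is that the sign of the swept angle can replace "inside or outside" for an arbitrary path.

Section 3 proves a strengthening, which is not needed for Theorem 1.

**Theorem 2.** *There are computable $\alpha,\beta\in[0,1]$ with $f(\alpha)=g(\beta)$.*

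This is left open in [11, §6], and I know of no earlier proof.

### Standard facts

We use the following basic facts [9, 10]. A computable function on $[0,1]$ can be evaluated to any precision and has a computable modulus of uniform continuity. Hence its maximum and minimum on a rational interval can be computed, by sampling on a fine grid. The sign of a real number known to be nonzero can be computed, by approximating the number until the sign shows.

## 2. Proof of Theorem 1

Let $K=\operatorname{range}(g)$. For $z\notin K$ we define the angle $\theta(z)$ swept out by $g$ as seen from $z$.

Put $d(z)=\min_t|g(t)-z|>0$. Choose $n$ with

$$\max_{|t-t'|\le 1/n}|g(t)-g(t')|<d(z), \tag{1}$$

and let $t_k=k/n$. For $t\in[t_{k-1},t_k]$ the quotient $(g(t)-z)/(g(t_{k-1})-z)$ lies in the disc $|w-1|<1$. On this disc the principal argument $\operatorname{Arg}w=\arctan(\operatorname{Im}w/\operatorname{Re}w)$ is continuous and computable. Starting from any argument $\varphi(0)$ of $g(0)-z$, the rule

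$$\varphi(t)=\varphi(t_{k-1})+\operatorname{Arg}\frac{g(t)-z}{g(t_{k-1})-z}\qquad(t_{k-1}\le t\le t_k)$$

therefore defines a continuous argument of $g(t)-z$. Any two continuous arguments differ by a continuous function with values in $2\pi\mathbb Z$, hence by a constant. So $\theta(z):=\varphi(1)-\varphi(0)$ is the same for all of them, and for every $n$ satisfying (1),

$$\theta(z)=\sum_{k=1}^{n}\operatorname{Arg}\frac{g(t_k)-z}{g(t_{k-1})-z}. \tag{2}$$

**Lemma.** *Let $z\in S\setminus K$.*

* (a) *$\theta$ is continuous at $z$, and $\theta(z)$ can be computed from $z$.*
* (b) *$\theta(z)\ne0$.*
* (c) *If $z=0$ then $\theta(z)=-\pi/2$. If $z=1+i$ then $\theta(z)=\pi/2$.*

*Proof.* (a) Since $d$ is continuous, an $n$ satisfying (1) at $z$ also satisfies it near $z$. So (2) gives continuity. To compute $\theta(z)$, find a positive rational below $d(z)$, obtain $n$ from the modulus of continuity of $g$, and evaluate (2).

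(b) If $\theta(z)=0$, the nonzero vectors $g(0)-z=i-z$ and $g(1)-z=1-z$ point in the same direction. But for $z=x+iy\in S$ their scalar product is $-x(1-x)-y(1-y)\le0$.

(c) For $z=0$, the path $g-z$ runs from $i$ to $1$ in the closed first quadrant. Its argument in $[0,\pi/2]$ is continuous and goes from $\pi/2$ to $0$. For $z=1+i$, the path $g-z$ runs from $-1$ to $-i$ in the closed third quadrant. Its argument in $[\pi,3\pi/2]$ is continuous and goes from $\pi$ to $3\pi/2$. ∎

**Proof of Theorem 1.** If $f(q)\in K$ for some rational $q\in[0,1]$, take $\alpha=q$.

Otherwise $\theta(f(q))$ is defined for every rational $q\in[0,1]$. By (a) and (b) it is nonzero and its sign can be computed from $q$. By (c) it is negative for $q=0$ and positive for $q=1$. Bisection therefore gives a computable sequence of nested rational intervals $[a_m,b_m]$ of length $2^{-m}$ with

$$\theta(f(a_m))<0<\theta(f(b_m)).$$

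Their common point $\alpha$ is computable. If $f(\alpha)\notin K$, then continuity of $\theta$ at $f(\alpha)$ gives $\theta(f(\alpha))=0$, contradicting (b). Hence $f(\alpha)\in K$.

In either case $f(\alpha)$ is a computable point on both curves. ∎

This completes the proof of Weihrauch's theorem.

**Remark 1.** The lemma also turns the problem, uniformly, into an instance of the intermediate value theorem. Define

$$h(s)=\begin{cases} d(f(s))\cdot\operatorname{sgn}\theta(f(s)) & \text{if } f(s)\notin K,\\ 0&\text{if } f(s)\in K.\end{cases}$$

Then $h(0)\le0\le h(1)$, and the zero set of $h$ is exactly $f^{-1}(K)$. The function $h$ can be computed from $f$ and $g$. Indeed, $\delta=\min_t|g(t)-f(s)|$ can be computed, and to find $h(s)$ within $\varepsilon$ we wait until we have verified $\delta<\varepsilon$ or $\delta>0$. In the first case we output $0$. In the second we compute the sign by the lemma.

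**Remark 2.** Manukyan constructed Markov computable paths, defined only at computable times, that join the corners and do not meet (see [4, p. 279]). Our proof does not apply to them because step (a) needs a computable modulus of *uniform* continuity.

## 3. Both times can be chosen computable

Theorem 2 is not immediate from Theorem 1, since a computable path can visit a computable point at noncomputable times only [11, §6]. In this section, and only here, we use a substantial outside result. A set $C\subseteq[0,1]^2$ is *co-c.e. closed* if it is obtained from $[0,1]^2$ by removing a computably enumerable family of open rational rectangles.

**Miller's theorem** ([8]; see also [1, 5]). *The set of fixed points of a computable map $T:[0,1]^2\to[0,1]^2$ contains a nonempty connected co-c.e. closed set.*

Such a set need not contain a computable point [1]. We will use the special form of the equation $f(s)=g(t)$. Step 1 below is a form of the classical reduction of the crossing theorem to Brouwer's theorem (compare [6, 7]). The idea in Step 3 of choosing a level with computable exit times appears, for discs, in [11, §3].

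**Proof of Theorem 2.** Let $Z=\{(s,t)\in[0,1]^2: f(s)=g(t)\}$. We must find a computable point of $Z$.

*Step 1: $Z$ is a fixed point set.* Write $f(s)-g(t)=X+iY$, and put $A(s,t)=X+Y$ and $B(s,t)=Y-X$. Since both paths lie in $S$, the endpoint conditions give

$$A(0,t)\le0\le A(1,t),\qquad B(s,0)\le 0\le B(s,1).$$

Let $c(x)=\max(0,\min(1,x))$ and define the computable map

$$T(s,t)=\bigl(c(s-A(s,t)),\ c(t-B(s,t))\bigr).$$

If $A(s,t)>0$, then $s>0$, so $T$ strictly decreases the first coordinate. If $A(s,t)<0$, then $s<1$, so $T$ strictly increases it. The same holds for $B$ and the second coordinate. So the fixed points of $T$ are exactly the common zeros of $A$ and $B$, that is, the points of $Z$.

By Miller's theorem, $Z$ contains a nonempty connected co-c.e. closed set $C$. The map $(s,t)\mapsto f(s)=g(t)$ is either constant on $C$ or not.

*Step 2: the constant case.* Suppose its value is always $z$. The projections $I$ and $J$ of $C$ to the two axes are nonempty intervals, with $f=z$ on $I$ and $g=z$ on $J$. So $I\times J\subseteq Z$, and it suffices to find a computable number in each of $I$ and $J$.

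If $I$ has more than one point, it contains a rational. Suppose $I=\{\alpha\}$. By compactness, a rational open interval $U$ contains $\alpha$ if and only if $([0,1]\setminus U)\times[0,1]$ is covered by finitely many of the rectangles removed to form $C$. So these intervals $U$ can be enumerated, and $\alpha$ is computable. The same argument applies to $J$.

*Step 3: the nonconstant case.* Let $F,G$ be either the real parts or the imaginary parts of $f,g$, chosen so that there are points $(s_0,t_0),(s_1,t_1)\in C$ with

$$F(s_0)=G(t_0)<F(s_1).$$

List the numbers $\max_{[p,q]}F$ and $\max_{[p,q]}G$, for rational $0\le p\le q\le1$, as a computable sequence $(m_k)$. There is a computable $r\in(F(s_0),F(s_1))$ different from every $m_k$. To obtain it, start with a nondegenerate closed rational interval inside $(F(s_0),F(s_1))$. At stage $k$, pass to its left or right closed third, whichever is first verified to omit $m_k$. Let $r$ be the common point of these intervals.

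Let $I$ be the component of $\{s\in[0,1]:F(s)<r\}$ containing $s_0$, and let $J$ be the component of $\{t\in[0,1]:G(t)<r\}$ containing $t_0$. Both are intervals, open in $[0,1]$.

Their endpoints are computable. Indeed, fix a rational $p\in I$. A rational $q\in[0,1]$ lies in $I$ if and only if the maximum of $F$ on the closed interval between $p$ and $q$ is less than $r$. This is decidable, because that maximum is not equal to $r$. So bisection computes $\inf I$ and $\sup I$. The same argument applies to $J$.

The connected set $C$ contains the point $(s_0,t_0)$ inside the relatively open set $I\times J$, and the point $(s_1,t_1)$ outside it. Hence $C$ contains a point

$$(\alpha,\beta)\in(\bar I\times\bar J)\setminus(I\times J).$$

Since $I$ and $J$ are components and $F(\alpha)=G(\beta)$, we have

$$\alpha\in I\iff F(\alpha)<r\iff G(\beta)<r\iff\beta\in J .$$

The first and last conditions do not both hold, so both fail. Thus $\alpha$ is an endpoint of $I$ and $\beta$ is an endpoint of $J$. Both are therefore computable, and $(\alpha,\beta)\in C\subseteq Z$. ∎
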